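\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Auteq}{Auteq}
\DeclareMathOperator{\gr}{gr}
\newcommand{\Db}{\mathrm{D}^{\mathrm b}}
\newcommand{\Dsg}{\mathrm{D}_{\mathrm{sg}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cE}{\mathscr{E}}
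\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Gt}{\widetilde{\mathsf{G}}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\MSK}{\mathcal{M}_{\mathscr{SK}}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Stringy K\"ahler moduli, del Pezzo cones and K3 double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the total space of the canonical bundle of a del Pezzo surface $S$ of degree at least three. We construct the derived monodromy on the stringy K\"ahler moduli space (SKMS) of this Calabi--Yau $3$-fold, and determine its image and its kernel. The main step is to embed the group of \emph{all} derived symmetries of $X$ over its affine base into the group of derived symmetries of a K3 surface $Y$, the double cover of $S$, modulo shifts and the covering involution.

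We show that (1) the monodromy group is generated by line bundles and a single spherical twist, (2) the kernel of monodromy is the fundamental group of Bridgeland's stability space for $Y$, and (3) the cosets of the monodromy group inject into the set of components of that space. Thus the prediction that the fundamental group of the SKMS equals the symmetry group of $X$ follows from Bridgeland's conjecture for $Y$, which we do not prove.
\end{abstract}

\maketitle

\section{Introduction}

An elementary birational contraction of a Calabi--Yau $3$-fold either contracts finitely many curves, or contracts a surface to a curve, or contracts a surface to a point. Derived symmetries are well studied when the fibres are curves. This paper concerns the basic examples of the last kind, where a smooth del Pezzo surface is contracted.

Our main result is that these $3$-folds have the symmetries of a K3 surface. Turning on a superpotential converts symmetries of the $3$-fold into symmetries of the K3. We prove that this loses no information, and that it produces every symmetry of the K3 which preserves Bridgeland's component of stability conditions.

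\subsection{SKMS and Monodromy}
Mirror symmetry predicts that the fundamental group of the stringy K\"ahler moduli space acts on the derived category, and accounts for its symmetries. For an irreducible flop, Donovan and Wemyss \cite{DW} describe this action: the SKMS is a punctured sphere, and the loops act by line bundles and by twists around a helix of sheaves. Their work, and that of Hirano and Wemyss \cite{HW}, rests on the fact that mutation is controlled by a hyperplane arrangement.

No such arrangement controls mutation once a surface is contracted to a point. For $\mathbb{P}^2$, Bayer and Macr\`i \cite{BM} determine the symmetries that preserve one component of the stability manifold. For general del Pezzo surfaces, tilting bundles and their mutations are studied in \cite{VdB,BS,NV}, and particular monodromies in \cite{AA}. These results give neither all relations between the twists, nor an upper bound for the symmetry group.

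Throughout, $S$ is a smooth complex del Pezzo surface of degree $d\geq 3$, with canonical bundle $\cK$ of class $K$. Write $X$ for the total space of $\cK$, and
\[
X\to\Spec R,\qquad R=\textstyle\bigoplus_{n\geq0}\mathrm{H}^0(S,\cK^{-n}),
\]
for the contraction of the zero section. As in \cite{DW} we work over the completion $\widehat R$ at the singular point, and write $\widehat X$ for the base change. Let $\G$ be the group of $\widehat R$-linear Fourier--Mukai autoequivalences of $\Db(\widehat X)$, modulo the shift. Every such functor is a shift at the generic point, so $\G$ is also the subgroup of functors for which that shift is zero.

To define the SKMS, consider the tube domain
\[
\fD=\{z=\beta+\ii\omega\in\Pic(S)\otimes\C\mid \omega^2>0,\ \omega\cdot K<0\}.
\]
Let $\fD^\circ$ be the complement of the hypersurfaces
\begin{equation}\label{holes}
rz^2-2c\cdot z+s=0,\qquad (r,c,s)\in\Z\oplus\Pic S\oplus\Z,\quad c^2=rs-1.
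\end{equation}
Let $\Gamma$ be the group generated by the translations by $\Pic S$ and the inversion $z\mapsto-z/z^2$. We take as our definition the orbifold
\[
\MSK=\fD^\circ/\Gamma .
\]
It turns out to be the K\"ahler moduli space of the K3 surface below. That surface arises from $X$ by turning on a superpotential, and physically this does not change the K\"ahler moduli \cite{HHP}. In \ref{P2} and \ref{F0} we check that $\MSK$ is the familiar mirror moduli space when $S$ is $\mathbb{P}^2$ or $\mathbb{P}^1\times\mathbb{P}^1$.

\subsection{The K3 Double Cover}
Choose $W\in R_2$ whose zero locus in $S$ is smooth. Let $\pi\colon Y\to S$ be the double cover branched along it, with covering involution $\iota$. Then $Y$ is a K3 surface. Write $i\colon S\to X$ for the zero section, and $\T_E$ for the twist around a spherical object $E$.

We show in \ref{gradable} that every element of $\G$ respects the grading of $R$. Thus $\G=\Gt/\langle(1),[1]\rangle$, where $\Gt$ is the group of graded autoequivalences and $(1)$ is the grading shift.

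\begin{thm}[\ref{Theta}, \ref{generators go}, \ref{no cancel}, \ref{injective}]\label{intro embed}
There is a homomorphism $\rho\colon\Gt\to\Auteq\Db(Y)$ with
\[
\T_{i_*\cO_S}\mapsto\T_{\cO_Y},\qquad -\otimes L\mapsto-\otimes\pi^*L,\qquad (1)\mapsto\iota^*[1],
\]
whose kernel is generated by $(2)[-2]$. Furthermore, for all $\Phi\in\Gt$, all simple sheaves $V$ on $S$, and all $V'\in\Db(S)$,
\[
\dim\Ext^*_X(\Phi\, i_*V,\,i_*V')=\dim\Ext^*_Y(\rho(\Phi)\pi^*V,\,\pi^*V').
\]
\end{thm}

That equivalences induce equivalences of matrix factorisation categories is well known, see for instance \cite{BP}. The content of \ref{intro embed} is the description of the kernel. In general a spectral sequence relates the two sides of the last formula. We show that it degenerates, because $W$ lies in the square of the maximal ideal of $R$. In a different problem, Nordskova \cite{N} uses K3 surfaces to control exceptional collections on Fano $3$-folds.

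We next describe the image. Let $\Stab^\dagger Y$ be Bridgeland's component of the stability manifold $\Stab Y$, and let $\Auteq^\dagger Y$ be the group of autoequivalences which preserve it.

\begin{thm}[\ref{K3 generation}]\label{intro gen}
If $W$ is very general, then $\Auteq^\dagger Y$ is generated by $\T_{\cO_Y}$, line bundles, $\iota^*$ and the shift. In particular it lies in the image of $\rho$.
\end{thm}

\subsection{Monodromy on the SKMS}
Combining the above gives the analogue, for del Pezzo contractions, of the main theorem of \cite{DW}. It also measures how far monodromy is from being an isomorphism.

\begin{thm}[\ref{main}]\label{intro main}
There is a homomorphism $\mu\colon\pi_1^{\mathrm{orb}}(\MSK)\to\G$. Loops around the large radius limit act by line bundles, a half turn around $z^2=-1$ acts by $\T_{i_*\cO_S}^{\pm1}$, and these generate the image. For very general $W$ there is an exact sequence
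\[
1\to\pi_1(\Stab^\dagger Y)\to\pi_1^{\mathrm{orb}}(\MSK)\xrightarrow{\ \mu\ }\G\to\pi_0(\Stab Y),
\]
where the last arrow is a map of sets whose non-empty fibres are the cosets of the image of $\mu$.
\end{thm}

Bridgeland \cite[Conjecture 1.2]{B} conjectures that $\Stab^\dagger Y$ is simply connected, and is preserved by all autoequivalences.

\begin{cor}\label{intro cor}
The monodromy $\mu$ is faithful if and only if $\Stab^\dagger Y$ is simply connected. If Bridgeland's conjecture holds for $Y$, then $\G\cong\pi_1^{\mathrm{orb}}(\MSK)$.
\end{cor}

\begin{remark}
Theorems \ref{intro embed}, \ref{intro gen} and \ref{intro main} are unconditional. We do not prove Bridgeland's conjecture. It is known in Picard rank one \cite{BB}, so the isomorphism in \ref{intro cor} is unconditional here only for $S=\mathbb{P}^2$. In every Picard rank, Fan, Lee and Li \cite{FLL} have announced that $\Stab^\dagger Y$ is contractible. Ouchi \cite{Ou} proves that autoequivalences act transitively on $\pi_0(\Stab Y)$, and reports a proposed proof of the full conjecture. We use none of these statements. Degrees one and two are excluded because there a general $W$ does not lie in the square of the maximal ideal.
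\end{remark}

\section{Gradings, Base Change and the Double Cover}

This section constructs $\rho$. Write $q\colon X\to S$ for the projection and $\m=R_{>0}$. Since $d\geq3$, the ring $R$ is generated in degree one.

\subsection{Graded Autoequivalences}
By \cite[\S7]{VdB} or \cite{BS}, there is a vector bundle $\cE$ on $S$ such that $q^*\cE$ is tilting. The algebra
\[
\Lambda=\End_X(q^*\cE)=\textstyle\bigoplus_{n\geq0}\Hom_S(\cE,\cE\otimes\cK^{-n})
\]
is a graded noncommutative crepant resolution of $R$. In particular it has finite global dimension and centre $R$, it is reflexive over $R$, and it is Azumaya away from $\m$.

Fourier--Mukai autoequivalences of $\Db(\widehat X)$ correspond to two-sided tilting complexes over $\widehat\Lambda$. By \cite{Ri,Ke}, the $\widehat R$-linear ones are classified by pairs $(P,\alpha)$, where $P$ is a tilting complex of $\widehat\Lambda$-modules and $\alpha\colon\widehat\Lambda\to\End(P)$ is an isomorphism of $\widehat R$-algebras. Define $\Gt$ in the same way, using complexes of graded $\Lambda$-modules and graded $R$-algebra isomorphisms. The following uses the familiar principle that rigid objects are gradable, compare \cite{KMV}.

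\begin{lemma}\label{gradable}
Completion induces an isomorphism $\Gt/\langle(1),[1]\rangle\cong\G$.
\end{lemma}
\begin{proof}
Given $(P,\alpha)$, take $P$ to be a bounded complex of finitely generated projectives, with differential $\partial$. Each term is the completion of a graded projective, so it carries an Euler operator $D$, compatible with the Euler derivation $D$ of $\widehat\Lambda$. The map $[D,\partial]$ is a $\widehat\Lambda$-linear cocycle of degree one. Since $\Hom(P,P[1])=0$, there is a $\widehat\Lambda$-linear $h$ such that $\nabla=D+h$ commutes with $\partial$.

Via $\alpha$, the operator $\nabla$ induces a derivation of $\widehat\Lambda$, which differs from $D$ by an $\widehat R$-linear derivation. Such a derivation is inner: on the Azumaya locus it is the commutator with a unique trace-free section, and this section extends by reflexivity. After changing $h$ by a chain map, we may therefore assume that $\nabla$ induces $D$.

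Now replace $\nabla$ by its semisimple part, computed on the finite dimensional quotients $P/\m^nP$. As $D$ is semisimple, all the properties above are retained. The sum of the eigenspaces of $\nabla$ is a complex of $\C$-graded projective $\Lambda$-modules, with completion $P$, whose graded endomorphism ring is identified with $\Lambda$ by $\alpha$. Decomposing by degree modulo $\Z$ gives central idempotents of $\Lambda$, so only one class modulo $\Z$ gives a non-zero summand in the homotopy category. Subtracting a scalar from $\nabla$ gives a $\Z$-grading. This proves surjectivity.

If a graded pair has trivial completion, then it is a graded bimodule $P$, and the graded $R$-module of bimodule maps $\Lambda\to P$ has completion free of rank one. A homogeneous generator is an isomorphism $\Lambda(n)\cong P$.
\end{proof}

\subsection{Base Change}
Let $t$ have degree one, and consider the flat base change along $\C[W]\to\C[t]$, $W\mapsto t^2$. This gives
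\[
Z=\{t^2=W\}\subset X\times\mathbb{A}^1,\qquad A=\Lambda[t]/(t^2-W).
\]
The pullback of $q^*\cE$ is a tilting bundle on $Z$ with endomorphism ring $A$. So $\Db(\gr A)$ is the derived category of graded coherent sheaves on $Z$. Write $\Dsg$ for its quotient by the perfect complexes.

The algebra $\Lambda$ is free over $\C[W]$. Hence by \cite{Ri,Ke}, whose constructions respect gradings, each $\Phi\in\Gt$ is given by an invertible complex $P$ of graded $\Lambda\otimes_{\C[W]}\Lambda^{\mathrm{op}}$-modules, unique up to isomorphism. The complex $P\otimes_{\C[W]}\C[t]$ gives an autoequivalence $\Phi_A$ of $\Db(\gr A)$ which preserves perfect complexes. By uniqueness, we obtain a homomorphism
\begin{equation}\label{action}
\Gt\to\Auteq\Dsg .
\end{equation}
Note that $\Phi_A(M)=M\otimes^{\mathbf L}_\Lambda P$, with $t$ acting through $M$.

Set $\cL=\pi^*\cK^{-1}$. Since $\pi_*\cO_Y=\cO_S\oplus\cK$, as graded sheaves of algebras on $S$ we have
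\[
\cO_Z=\cO_S\oplus\textstyle\bigoplus_{n\geq1}\pi_*\cL^n .
\]
Thus $(Z\setminus S)/\mathbb{G}_m=Y$. The normalisation $\nu\colon\widetilde Z\to Z$ is the total space of $\cL^{-1}$, and $\nu_*\cO/\cO_Z=i_*\cK$, where we also write $i$ for the zero section of $Z$. For $F\in\Db(Y)$ set
\[
\Theta(F)=\textstyle\bigoplus_{n\geq0}\pi_*(F\otimes\cL^{n+1}),
\]
which is the pushforward along $\nu$ of the pullback of $F\otimes\cL$.

The following is a relative case of Orlov's theorem \cite{Or}. We include the proof since we need the functor explicitly. Here and below we use that an autoequivalence of $\Db(Y)$ which fixes $\cO_Y$ and all skyscrapers is isomorphic to the identity \cite[5.14, 5.23]{Hu}.

\begin{prop}\label{Theta}
The functor $\Theta\colon\Db(Y)\to\Dsg$ is an equivalence. It sends $\pi^*V$ to $i_*V$ for all $V\in\Db(S)$, and identifies $\iota^*[1]$ with $(1)$.
\end{prop}
\begin{proof}
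The object $\Theta F'$ is the truncation to degrees $\geq0$ of a pushforward from $Z\setminus S$. So by adjunction, $\Theta$ is fully faithful as a functor to $\Db(\gr A)$.

Let $\mathcal{P}_{>0}$ and $\mathcal{P}_{\leq0}$ be the subcategories generated by the objects $V\otimes\cO_Z(n)$ with $n>0$ and with $n\leq0$ respectively. For degree reasons $\Hom^*(\mathcal{P}_{>0},\mathcal{P}_{\leq0})=0$ and $\Hom^*(\mathcal{P}_{>0},\Theta F')=0$. Since $Z$ is Gorenstein and $\widetilde Z$ is smooth, $\nu^!\cO_Z$ is the conductor. This is the ideal of $S$, which lives in degrees $\geq1$, so duality for $\nu$ gives $\Hom^*(\Theta F,\mathcal{P}_{\leq0})=0$. Hence every map from $\Theta F$ to a perfect complex factors through $\mathcal{P}_{>0}$, which is left orthogonal to $\Theta F'$. It follows that passing to $\Dsg$ does not change $\Hom(\Theta F,\Theta F')$.

There are exact sequences
\begin{gather*}
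0\to\cK^{-1}\otimes\cO_Z\to\Theta\cO_Y\to i_*\cO_S\to0,\\
0\to(\Theta\cO_Y)(-1)\to\cO_Z\to i_*\cO_S\to0 .
\end{gather*}
Tensoring with $V$ gives $\Theta\pi^*V\cong i_*V\cong i_*V(-1)[1]$ in $\Dsg$. So the image of $\Theta$ contains every object supported on $S$. Every object of $\Db(\gr A)$ agrees with some $\Theta F$ up to such objects, hence $\Theta$ is an equivalence.

For $y\in Y$, the fibre $Z_{\pi(y)}$ of $Z\to S$ is a pair of lines, and there is an exact sequence
\[
0\to(\Theta\cO_{\iota y})(-1)\to\cO_{Z_{\pi(y)}}\to\Theta\cO_y\to0
\]
whose middle term is perfect. Thus $(1)[-1]$ acts as $\iota^*$ on skyscrapers. It fixes $\cO_Y$ by the above, so it is $\iota^*$.
\end{proof}

We define $\rho\colon\Gt\to\Auteq\Db(Y)$ by conjugating \eqref{action} by $\Theta$.

\begin{prop}\label{generators go}
We have $\rho(-\otimes q^*L)=-\otimes\pi^*L$ for $L\in\Pic S$, and $\rho(\T_{i_*\cO_S})=\T_{\cO_Y}$.
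\end{prop}
\begin{proof}
The first statement is the projection formula. For the second, twist $\cE$ by a line bundle so that $i_*\cO_S$ corresponds to a $\Lambda$-module $N$. The inverse twist is given by the complex of bimodules $\Lambda\to\End_\C(N)$, on which $R$ acts centrally. Its base change is the algebra map
\[
A\to B=\End_\C(N)\otimes\C[t]/t^2 .
\]
Since $B$ is perfect over $A$ on both sides, restriction and its left adjoint $-\otimes_A^{\mathbf L}B$ descend to adjoint functors between graded singularity categories. The graded singularity category of $B$ is $\Db(\C)$, generated by $N$, and $N$ restricts to $\Theta\cO_Y$. So $\rho(\T_{i_*\cO_S}^{-1})$ sends each $F$ to the fibre of the unit $F\to\RHom(F,\cO_Y)^*\otimes\cO_Y$. It thus agrees with $\T_{\cO_Y}^{-1}$ on objects, which suffices.
\end{proof}

\section{Higher Homotopies and Injectivity}

Passing to $\Dsg$ usually destroys a great deal. This section shows that it destroys nothing for the objects that we need. The tool is the construction of Shamash and Eisenbud \cite[\S7]{E}, applied not to $W$ itself but to linear forms in terms of which $W$ is written.

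\begin{prop}\label{no cancel}
Let $\Phi\in\Gt$, let $V$ be a simple sheaf on $S$, and let $V'\in\Db(S)$. Then
\[
\Hom_Y(\rho(\Phi)\pi^*V,\pi^*V'[n])\cong\bigoplus_{k\in\Z}\Hom_{\Db(\gr\Lambda)}(\Phi\, i_*V,\ i_*V'(k)[n-k]).
\]
\end{prop}
\begin{proof}
Set $\Lambda'=\Lambda[t]$ and $w=t^2-W$, so that $A=\Lambda'/w$. Since $R$ is generated in degree one, we can write
\[
w=\textstyle\sum_jg_jh_j
\]
with $g_j,h_j\in R[t]$ of degree one. Set $M=\Phi_A(i_*V)$. Over $\Lambda'$ this is $\Phi\,i_*V$ with $t$ acting as zero. Hence, summing over all internal degrees,
\begin{equation}\label{brick}
\Ext^{<0}_{\Lambda'}(M,M)=0,\qquad\End_{\Lambda'}(M)=\C .
\end{equation}

\medskip\emph{Step 1}: Represent $M$ by a bounded complex $(F,\partial)$ of finitely generated graded projective $\Lambda'$-modules. By \eqref{brick}, each $g_j$ acts null-homotopically on $F$. We claim that there are endomorphisms $\sigma_a$ of $F$, indexed by multi-indices $a$, of cohomological degree $1-2|a|$ and internal degree $|a|$, such that $\sigma_0=\partial$ and
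\[
\Big(\sum_a\sigma_ay^a\Big)^2=\sum_jg_jy_j
\]
for commuting variables $y_j$. For $|a|=1$ take the null-homotopies. For $|a|\geq2$, the obstruction to choosing $\sigma_a$ is a cocycle of degree $2-2|a|<0$, which is a coboundary by \eqref{brick}.

Substituting $h_j$ for $y_j$, set $\tau_m=\sum_{|a|=m}h^a\sigma_a$. Then $(\sum_m\tau_mu^m)^2=wu$ for a variable $u$. The key point is that for $m\geq1$, the map $\tau_m$ is a combination of maps multiplied by the central elements $h_j$.

\medskip\emph{Step 2}: Consider the complex of projective $A$-modules
\[
\overline F=\textstyle\bigoplus_{m\geq0}(F/wF)(-2m)[2m]
\]
with differential $\sum\tau_mu^m$, where $u$ now lowers the index of the summand by one.

We first check that $F\to\overline F$ is a quasi-isomorphism over $\Lambda'$. Resolve each $F/wF$ by adjoining an odd variable $e$ with differential $w$, and add the term $-eu$ to the total differential. Give $e$ weight one and the $m$th summand weight $m$. The associated graded differential is $\partial-eu$, which is acyclic in positive weight, and the part of weight zero is $F$.

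We next lift this to an isomorphism $\overline F\cong M$ over $A$. There is a long exact sequence
\[
\Ext_A^{l-2}(\overline F,M(2))\to\Ext_A^l(\overline F,M)\to\Ext_{\Lambda'}^l(\overline F,M)\to\Ext_A^{l-1}(\overline F,M(2)).
\]
By \eqref{brick} and induction from $l\ll0$, the groups $\Ext^l_A(\overline F,M)$ vanish for $l<0$ in all internal degrees. So $\Hom_A(\overline F,M)=\Hom_{\Lambda'}(\overline F,M)$, and the isomorphism lifts.

\medskip\emph{Step 3}: The object $i_*V'$ is represented by a complex $N$ of $\Lambda_0$-modules, on which every $h_j$ acts as zero. So only $\tau_0$ contributes to the differential of $\Hom_A(\overline F,N)$, and
\[
\Ext^*_A(M,N)=\Ext^*_{\Lambda'}(M,N)[u].
\]
Since $A$ is Gorenstein, Ext groups of high degree compute morphisms in $\Dsg$, where $(2)\cong[2]$. Therefore
\[
\Hom_{\Dsg}(M,N[n])=\bigoplus_{k\text{ even}}\Hom_{\Db(\gr\Lambda')}(M,N(k)[n-k]).
\]
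As $t$ acts as zero on both objects, the $k$th summand is the sum of the $k$th and $(k+1)$st summands in the statement. The result follows by \ref{Theta}.
\end{proof}

\begin{thm}\label{injective}
If $\Phi\in\Gt$ and $\rho(\Phi)\in\langle\iota^*,[1]\rangle$, then $\Phi\in\langle(1),[1]\rangle$. In particular, the kernel of $\rho$ is generated by $(2)[-2]$.
\end{thm}
\begin{proof}
Let $x\in S$. Since $\pi^*\cO_x$ is $\iota$-invariant, $\rho(\Phi)$ sends it to a shift of itself. By \ref{no cancel},
\[
\Ext^*_X(\Phi\cO_x,\cO_{x'})=0\qquad\text{for all }x'\in S\setminus\{x\}.
\]
By $R$-linearity $\Phi\cO_x$ is supported on $S$, so it is supported at $x$. For $x\in X\setminus S$ the same conclusion follows directly from $R$-linearity.

An object supported at $x$, with only scalar endomorphisms and no negative self-extensions, is a shift of $\cO_x$ \cite[4.5]{Hu}. So $\Phi$ fixes every skyscraper on $X$ up to shift, and as in \cite[5.23]{Hu} its kernel is a shifted line bundle on the diagonal. Since $\Pic X=\Pic S$, modulo $(1)$ and $[1]$ we have $\Phi=-\otimes q^*L$. Then $\pi^*L$ is trivial by \ref{generators go}, and hence so is $L$. The last statement follows from \ref{Theta}.
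\end{proof}

\section{Generators on the K3 Surface}

This section proves \ref{intro gen}. Bridgeland generates the cohomologically trivial part of $\Auteq^\dagger Y$ using spherical bundles of all ranks. We remove these one rank at a time, using the inversion in $\Gamma$. Write
\[
\sH=\langle\,\T_{\cO_Y},\ \Pic Y,\ \iota^*,\ [1]\,\rangle .
\]
By conjugation, $\sH$ contains the twists around all objects in the $\sH$-orbit of $\cO_Y$. If $C\subset Y$ is a $(-2)$-curve, then $\cO_C=\T_{\cO(-C)}(\cO_Y)$. So $\sH$ contains every $\T_{\cO_C(k)}$.

\subsection{Summary of Stability Conditions}\label{summary}
From now on $W$ is very general, by which we mean that
\begin{equation}\label{general}
\Pic Y=\pi^*\Pic S,\ \text{ and the only Hodge isometries of }(\Pic Y)^\perp\text{ are }\pm1 .
\end{equation}
This holds outside a countable union of proper subvarieties, by the usual Noether--Lefschetz argument. Indeed, the vanishing cycles of a Lefschetz pencil in $|-2K|$ span the anti-invariant cohomology, which contains $\mathrm{H}^{2,0}$, and so the monodromy is Zariski dense in its orthogonal group \cite[\S4.4]{D}. Invariant line bundles descend to $S$ since the branch curve is connected.

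We write Mukai vectors as $(r,c,s)$ with $c\in\Pic S$, so that the Mukai pairing is $2c\cdot c'-rs'-r's$. The \emph{roots}, namely the vectors of square $-2$, are the triples in \eqref{holes}, and $z\mapsto(1,z,z^2)$ identifies $\fD$ with Bridgeland's period domain modulo $\mathrm{GL}_2^+(\mathbb{R})$. Line bundles act on $\fD$ by translation. The twist $\T_{\cO_Y}$ sends $(r,c,s)$ to $(-s,c,-r)$, so it acts by the inversion $\mathsf{s}(z)=-z/z^2$. Writing $\operatorname{vol}(z)=\omega^2$, we have
\begin{equation}\label{vol}
\operatorname{vol}(\mathsf{s}z)=\operatorname{vol}(z)/|z^2|^2 .
\end{equation}

Call the hypersurface \eqref{holes} the \emph{hole} of the root $\delta=(r,c,s)$. If $r>0$, the hole is the boundary of the \emph{slit}
\begin{equation}\label{slit}
(\beta-c/r)\cdot\omega=0,\qquad \omega^2\leq 1/r^2+(\beta-c/r)^2 .
\end{equation}
By the Hodge index theorem, $\operatorname{vol}\leq1/r^2$ on the slit, with equality exactly on its \emph{top}
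\[
\{\,c/r+\ii\omega\mid\omega^2=1/r^2\,\}.
\]
The top is connected, and the slits are locally finite. Since $c^2=rs-1$, the class $c/r$ has denominator exactly $r$, and so determines $\delta$.

Set $\Sigma=\Stab^\dagger Y/\widetilde{\mathrm{GL}}{}_2^+(\mathbb{R})$. We use the following results of Bridgeland \cite[1.1, 11.2, 12.1, \S13]{B}.
\begin{enumerate}
\item[(B1)] The map $\Sigma\to\fD^\circ$ is a Galois covering. Its group is the cohomologically trivial subgroup of $\Auteq^\dagger Y$, modulo $[2]$.
\item[(B2)] The geometric chamber $U\subset\Sigma$, where all skyscrapers are stable of the same phase, maps homeomorphically onto the set of $z$ which have $\omega$ ample and lie on no slit.
\item[(B3)] A general point of $\partial U$ lies either over $\omega\cdot C=0$ for a $(-2)$-curve $C$, or over the slit of a root $\delta$. In the first case, the adjacent chamber is $\T_{\cO_C(k)}^{\pm1}U$ for some $k$. In the second it is $\T_E^{\pm2}U$, where $E$ is the $\omega$-slope stable bundle with Mukai vector $\delta$. Further, for one choice of sign, the objects $\T_E^{\pm1}\cO_y$ are all stable at this point.
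\end{enumerate}
Line bundles, $\iota^*$ and the shift preserve $U$. By (B3) for $E=\cO_Y$, a suitable $\T_{\cO_Y}^{\pm1}U$ meets $\partial U$. Hence $\sH\subseteq\Auteq^\dagger Y$.

\subsection{A Euclidean Algorithm}
The following is a variant of the reduction used by Wall \cite{Wa} to generate orthogonal groups.

\begin{lemma}\label{euclid}
Let $r\geq2$ and $x\in\frac1r\Pic S$. Then there exists $a\in\Pic S$ with
\[
|(x-a)^2|<1-1/r^2,
\]
except possibly when $x\equiv K/2$ modulo $\Pic S$, and either $d=4$, or $r=2$ and $d\in\{3,5\}$.
\end{lemma}
\begin{proof}
Set $\varepsilon=1-1/r^2\geq3/4$. For $\mathbb{P}^1\times\mathbb{P}^1$ we can arrange $|(x-a)^2|\leq1/2$. Otherwise $x^2=x_0^2-b$ with $b=x_1^2+\dots+x_k^2$, where $k=9-d\leq6$. Arrange that all $|x_j|\leq1/2$, so that $b\leq3/2$, and set $y=|x_0|$. Translating $x_0$ gives the values
\[
y^2-b\ \leq\ (1-y)^2-b\ \leq\ (1+y)^2-b .
\]
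The first is less than $\varepsilon$, the last is greater than $-\varepsilon$, and the gaps are $1-2y$ and $4y$. If $y\neq1/2$ then $y\leq\frac12-\frac1{2r}$, so both gaps are less than $2\varepsilon$, and one of the values lies in $(-\varepsilon,\varepsilon)$.

If $y=1/2$ then $r$ is even, and we are done unless $|b-5/4|\leq1/r^2$. In that case suppose that $|x_j|<1/2$ for some $j\geq1$. Replacing $|x_j|$ by $1-|x_j|$ increases $b$ by at least $2/r$ and at most $1$. The third value then lies in
\[
[\,-1/r^2,\ 1+1/r^2-2/r\,]\subset(-\varepsilon,\varepsilon).
\]
If there is no such $j$, then $x\equiv K/2$ and $b=k/4$, which gives the listed exceptions.
\end{proof}

The exceptions affect two roots up to line bundle twist, and we treat these by hand.

\begin{lemma}\label{exceptions}
If $d=3$ or $d=5$, then there is a spherical bundle $E$ on $Y$ of rank two, with determinant $\cL$, which is $\cL$-slope stable and satisfies $\T_E\in\sH$.
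\end{lemma}
\begin{proof}
We measure degrees on $S$, against $-K$.

Let $d=5$. Write $-K=f+h$, where $f$ is the class of a conic. Then $h$ has degree three and $(h-f)^2=-3$. On $Y$, neither $h-f$ nor $f-h$ is effective, so Riemann--Roch gives $\RHom(\cO(h),\cO(f))=\C[-1]$. Hence $E=\T_{\cO(h)}\cO(f)$ is the non-split extension of $\cO(h)$ by $\cO(f)$, and $\T_E\in\sH$. A line bundle in $E$ of degree at least three would map isomorphically to $\cO(h)$ and split the extension, so $E$ is stable.

Let $d=3$. Then $Y$ is an anticanonical divisor in the smooth quadric $\{t^2=W\}\subset\mathbb{P}^4$. Let $E$ be the restriction of the dual spinor bundle, which is spherical and globally generated. Restricting Kapranov's full exceptional collection gives \cite{AA,HS}
\[
\T_{E^*}\,\T_{\cO}\,\T_{\cL}\,\T_{\cL^2}\cong(-\otimes\cL^{-3})[2],
\]
and $E=E^*\otimes\cL$, so $\T_E\in\sH$. A destabilising torsion-free quotient of $E$ would be globally generated, with nef first Chern class of degree at most one. By the Hodge index theorem and adjunction this class is zero. So the quotient is $\cO_Y$, which splits off, a contradiction.
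\end{proof}

\subsection{Removing the Slits}
Fix a basepoint in $U$ with $\operatorname{vol}>1$. Call a loop in $\fD^\circ$ \emph{good} if its deck transformation lies in $\sH$.

\begin{prop}\label{all good}
Every loop in $\fD^\circ$ is good.
\end{prop}
\begin{proof}
For $r\geq1$, let $\fE_r\subset\fD^\circ$ be the complement of the slits of rank at least $r$.

\medskip\emph{Step 1}: Scaling $\omega$ up deforms $\fE_1$ into $\{\operatorname{vol}>1\}$. That region meets no slit, and is preserved by the $\T_{\cO_C(k)}$. So by (B3), every loop in $\fE_1$ is good.

Call $\omega$ generic if it is orthogonal to no non-zero class in $\Pic S$. A point with generic $\omega$ lies on no hole of rank zero, and satisfies the equation in \eqref{slit} for at most one root. For a root $\delta$ with $r>0$, and a point $c/r+\ii\omega$ of its top with $\omega$ generic, let $\gamma_{\delta,\omega}$ be a loop which travels in $\fE_1$ to a nearby point of slightly larger volume, circles the hole, and returns.

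Any loop can be perturbed to cross the slits transversally, finitely often, and at points where $\omega$ is generic. At such a crossing, scale $\omega$ up until the hole is reached. Then slide along the hole to its top, by moving $\beta$ linearly to $c/r$ and keeping the direction of $\omega$ fixed. No other slit or hole is met. It follows that $\pi_1(\fE_{r+1})$ is generated by $\pi_1(\fE_1)$ and the $\gamma_{\delta,\omega}$ with $\delta$ of rank at most $r$.

Every loop lies in some $\fE_r$. So by induction we may assume that all loops in $\fE_r$ are good, and must show that $\gamma_{\delta,\omega}$ is good when $\delta$ has rank $r$.

\medskip\emph{Step 2}: For fixed $\delta$ it suffices to treat a single $\omega$. Indeed, by the volume bound, the top of $\delta$ meets no other slit of rank at least $r$. The same is then true of some connected open neighbourhood of the top inside the hole. This neighbourhood stays connected after removing the other holes, which are complex hypersurfaces. Join two generic points of the top by a path in what remains, and scale $\omega$ up slightly along it. We obtain a path in $\fE_r$, which shows that the two loops are conjugate under $\pi_1(\fE_r)$.

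If $r=1$, take $\omega$ ample. By (B3) the monodromy is conjugate under $\sH$ to $\T_L^{\pm2}$ for a line bundle $L$, so the loop is good.

Next suppose that $r\geq2$ and that $c/r$ is an exception in \ref{euclid}. Then $r=2$, and $c^2$ is odd, so $d\in\{3,5\}$. After tensoring by a line bundle, $c=-K$. Take $\omega$ close to the ray of $-K$. Then the loop is good by (B3) and \ref{exceptions}.

\medskip\emph{Step 3}: In all other cases $r\geq2$, and after tensoring by a line bundle, $x=c/r$ satisfies $|x^2|<1-1/r^2$. Note that $x^2\neq0$, since $c^2=rs-1$. Choose $\omega$ with $\omega^2=1/r^2$, orthogonal to $x$ if $x^2<0$, and proportional to $x$ if $x^2>0$. In both cases $z=x+\ii\omega$ satisfies
\[
|z^2|=|x^2|+1/r^2<1 .
\]
Perturb $\omega$ to be generic, keeping $|z^2|<1$.

Consider $\fB=\{\operatorname{vol}>1/r^2\}$. It is a horoball in the symmetric space $\fD$, so it is geodesically convex; see also \cite[Lemma 2.4]{FLL}. Hence $\fB\cap\mathsf{s}\fB\cap\fD^\circ$ is connected. By \eqref{vol} we have $z\in\mathsf{s}\fB$. So the point $z^+$, obtained from $z$ by scaling $\omega$ up slightly, lies in $\fB\cap\mathsf{s}\fB\cap\fD^\circ$.

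Let $\widetilde\fB\subset\Sigma$ be the component of the preimage of $\fB$ which contains the basepoint. It contains every point of $\overline U$ over $\fB$. Since $\fB\cap\fD^\circ\subseteq\fE_r$, every deck transformation preserving $\widetilde\fB$ lies in $\sH$.

Take a general point of $\partial U$ over the slit of $(1,0,1)$, near its top. The top is fixed by $\mathsf{s}$ and has volume one, so this point lies over $\fB\cap\mathsf{s}\fB$. By (B3) it lies in $\T U$, where $\T$ is one of $\T_{\cO_Y}^{\pm1}$. Thus it lies in $\widetilde\fB\cap\T\widetilde\fB$. Lifting a path in $\fB\cap\mathsf{s}\fB\cap\fD^\circ$, we find a point
\[
\sigma\in\widetilde\fB\cap\T\widetilde\fB\quad\text{over }z^+ .
\]

Let $g$ be the deck transformation obtained by lifting at $\sigma$ a small circle around the hole of $\delta$. This circle lies in $\mathsf{s}\fB$, so $g$ preserves $\T\widetilde\fB$. Hence $\T^{-1}g\T\in\sH$, and so $g\in\sH$. As $\sigma\in\widetilde\fB$, the element $g$ is the monodromy of a conjugate of $\gamma_{\delta,\omega}$ under $\pi_1(\fE_r)$. Therefore $\gamma_{\delta,\omega}$ is good.
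\end{proof}

\begin{thm}\label{K3 generation}
$\Auteq^\dagger Y=\sH$.
\end{thm}
\begin{proof}
Let $g\in\Auteq^\dagger Y$. By (B1) and \ref{all good}, it suffices to make $g$ cohomologically trivial by composing with elements of $\sH$.

Consider $g(0,0,1)=(r,c,s)$. It satisfies $c^2=rs$. It pairs to one with some vector, so $r$ and $s$ are not both even. Suppose that $r\neq0$. We claim that $|(c/r-a)^2|<1$ for some $a\in\Pic S$. This is clear if $|r|=1$, and otherwise follows from \ref{euclid} once we exclude the exceptions. If $c/r\equiv K/2$ then $r$ is even, and if moreover $d=4$ then $(c/r)^2$ is an integer, so $s$ is even too. If instead $|r|=2$ and $d$ is odd, then $c^2$ is odd, whereas $rs$ is even. This proves the claim.

Tensoring by $-a$ gives $|s|<|r|$, and then $\T_{\cO_Y}$ decreases $|r|$. We thus reach a vector $(0,mf,s)$, with $s$ odd, where either $m=0$ or $f$ is primitive and isotropic. Since $\Pic S$ is unimodular, tensoring replaces $s$ by $s\pm2m$. Tensoring by $\pm f$, conjugated by $\T_{\cO_Y}$, replaces $m$ by $m\pm s$. If $m\neq0$, one of these moves decreases $|m|+|s|$. So after a shift we may assume that $g$ fixes $(0,0,1)$.

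After tensoring, $g$ also fixes $(1,0,0)$. It then acts on $\mathrm{H}^2(Y,\Z)$ preserving the positive cone. Using the $\T_{\cO_C(-1)}$ we may assume that it preserves the ample cone. Using $\iota^*$ and \eqref{general} we may assume that it is the identity on $(\Pic Y)^\perp$.

Now $g$ acts on $\Pic S$ preserving the ample cone, so it has finite order and fixes $K$. It acts trivially on the discriminant group of $\Pic Y$, which is $\Pic S/2\Pic S$. By Minkowski's lemma, $\Pic S$ is the orthogonal sum of the $(\pm1)$-eigenlattices of $g$. The $(-1)$-eigenlattice is thus unimodular. It lies in $K^\perp$, so it is also even and definite of rank at most six. Hence it is zero.
\end{proof}

\section{Monodromy on $\MSK$}

We now assemble the above, and make the two simplest cases explicit. Let $\G_0\subseteq\G$ be the subgroup generated by line bundles and $\T_{i_*\cO_S}$.

\begin{thm}\label{main}
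For very general $W$, the homomorphism $\rho$ induces an isomorphism
\[
\G_0\cong\Auteq^\dagger Y/\langle\iota^*,[1]\rangle
\]
and an injection $\G/\G_0\to\pi_0(\Stab Y)$. There is a surjection $\mu\colon\pi_1^{\mathrm{orb}}(\MSK)\to\G_0$ with kernel $\pi_1(\Stab^\dagger Y)$, which acts on loops as stated in \ref{intro main}.
\end{thm}
\begin{proof}
Let $\Gt_0$ be the preimage of $\G_0$ in $\Gt$. By \ref{Theta}, \ref{generators go} and \ref{K3 generation}, we have $\rho(\Gt_0)=\Auteq^\dagger Y$. The isomorphism follows from \ref{gradable} and \ref{injective}. Since $\ker\rho\subseteq\Gt_0$, the group $\Gt_0$ is the full stabiliser in $\Gt$ of the component $\Stab^\dagger Y$. This gives the injection.

By \ref{K3 generation}, the group $\Auteq^\dagger Y$ acts on $\fD$ through $\Gamma$. An element which acts trivially on $\fD$ acts by $\pm1$ on algebraic classes, and by \eqref{general} it also acts by $\pm1$ on transcendental classes. So it is cohomologically trivial modulo $\langle\iota^*,[1]\rangle$. The latter group acts trivially on $\Sigma$, since it acts trivially on $\fD$ and preserves $U$.

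Thus by (B1), $\Sigma\to\MSK$ is a Galois orbifold covering with group $\G_0$. This gives $\mu$, with kernel $\pi_1(\Sigma)$. This kernel equals $\pi_1(\Stab^\dagger Y)$, since $\widetilde{\mathrm{GL}}{}_2^+(\mathbb{R})$ is contractible and acts freely.

A path at large volume from $z$ to $z+a$, with $\omega$ ample, lifts to $U$, so it acts by a line bundle. For the half turn, take $\sigma\in\partial U$ over the slit of $(1,0,1)$, near its top. By (B3), one of $\T_{\cO_Y}^{\pm1}\sigma$ lies in $U$, and it is joined to $\sigma$ inside $\overline U$ by a half turn around the hole $z^2=-1$.
\end{proof}

Theorem \ref{intro main} is a restatement of \ref{main}, and \ref{intro cor} is immediate.

\begin{example}\label{P2}
Let $S=\mathbb{P}^2$. Then $\fD$ is the upper half plane $\mathbb{H}$, the group $\Gamma$ is $\mathrm{PSL}_2(\Z)$, and the holes form the orbit of $\ii$. So $\MSK$ is a sphere with the large radius and conifold points removed, and with one orbifold point of order three. By \cite{BB} and \ref{intro cor},
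\[
\G\cong\Z*\Z/3 .
\]
This is the group $\Gamma_1(3)$ of \cite{BM}, now with no hypothesis about preserving a component of stability conditions.
\end{example}

\begin{example}\label{F0}
Let $S=\mathbb{P}^1\times\mathbb{P}^1$. Then $\fD=\mathbb{H}\times\mathbb{H}$ and $z^2=2z_1z_2$. In the coordinates $\tau_1=z_1$ and $\tau_2=-1/(2z_2)$, the inversion swaps the two factors. The translations and their conjugates generate a copy of $\Gamma_0(2)/{\pm1}$ on each factor, and \eqref{holes} becomes
\[
\tau_2=\frac{r\tau_1-c_1}{-2c_2\tau_1+s},\qquad rs-2c_1c_2=1 .
\]
So $\MSK$ is the space of unordered pairs of distinct points on the modular orbifold $\mathbb{H}/\Gamma_0(2)$. Equivalently, it is the plane minus a conic and two tangent lines, with a third tangent line of orbifold order two. The conic is the discriminant of the mirror curve. By \ref{main}, the two-strand braid group of $\mathbb{H}/\Gamma_0(2)$ acts on $\Db(\widehat X)$. Moving a strand around a cusp acts by a line bundle, and exchanging the strands acts by a spherical twist.
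\end{example}

\end{document}
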